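\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\QCoh}{\operatorname{QCoh}}
\newcommand{\ot}{\otimes}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\cO}{\mathcal O}
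\newcommand{\kb}{\bar k}

\begin{document}
\title{\bf The classification of triangular Hopf algebras\\ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Finite-dimensional triangular Hopf algebras over an algebraically closed field of characteristic $0$ were classified by Etingof and Gelaki [EG1], who combined the results of [AEG, EG2] with Deligne's theorem [De2]. They showed that such a Hopf algebra is a twist of one whose $R$-matrix has rank at most $2$, that the isomorphism classes correspond to septuples of group-theoretical data, and that the Drinfeld element $u$ satisfies $u^2=1$.

Over algebraically closed fields of characteristic $p>0$, classifications were later obtained for cosemisimple Hopf algebras [AEGN], for semisimple ones [EOV], and for those with the Chevalley property ([EG3, G2] for $p>2$; see [EG4] for $p=2$). Gelaki also classified twists of finite group schemes and even twists of finite supergroup schemes [G1, G2]. In characteristic $p$, however, the Chevalley property fails already for group algebras.

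Recently Coulembier and Flake [CF] proved that every finite symmetric tensor category in characteristic $p$ fibers over a higher Verlinde category (see also [OAI]). It follows quickly that the statement about $R$-matrices of rank at most $2$ holds over every algebraically closed field (Theorem \ref{rank2}). Three difficulties remain. In characteristic $2$, supergroups do not suffice. In odd characteristic, it is not clear that the twist can be chosen even, so [G2] does not apply. Indeed, in characteristic $0$ the parity is supplied by $u$, while the identity $u^2=1$ fails in characteristic $p$ [S]. Finally, over a general field the statement about the rank is false (Example \ref{imperfect}).

In this note we classify triangular Hopf algebras with no assumption on the field, on its characteristic, or on the dimension. Over an algebraically closed field they correspond to triples $(\G,\A,E)$, where $\G$ is a formal group in a certain category $\V$ and $\A$ is a finite subgroup acting irreducibly on a simple algebra $E$ of dimension $|\A|$ (Theorem \ref{triples}). Over an arbitrary field, $\A$ is replaced by a homogeneous space of $\Aut(E)$ (Theorem \ref{main}). We also prove that the order of $u^2$ is always a power of $p$ (Theorem \ref{drinfeld}), and that for odd $p$ the twist can always be chosen even (Theorem \ref{even}). The last result removes the Chevalley property from the classification in [G2].

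In positive characteristic our results depend on the preprint [CF]. Just as [EG1] does not list the groups of central type, we do not list the pairs $(\A,E)$.

\section{Preliminaries}

Let $k$ be a field of characteristic $p\ge 0$. Hopf algebras may be infinite-dimensional, but $R$-matrices and twists lie in the algebraic tensor square. We write $\Mod(H)$ for the category of all $H$-modules and $\Rep(H)$ for the finite-dimensional ones. Tensor functors are $k$-linear and exact.

Let $(H,R)$ be triangular, $R=\sum R_1\ot R_2$. The symmetry is $v\ot w\mapsto\sum R_2w\ot R_1v$. The Drinfeld element $u=\sum S(R_2)R_1$ is grouplike, and $S^2=\Ad u$. The left and the right tensorands of $R$ span the same finite-dimensional Hopf subalgebra $H_{\min}$ [R]. Its dimension is the rank of $R$, and $H$ is {\em minimal} if $H=H_{\min}$. For a twist $J$, the triangular Hopf algebra $H^J$ has
$$\Delta^J=J^{-1}\Delta J,\qquad R^J=J_{21}^{-1}RJ,\qquad u^J=Q^{-1}S(Q)u,$$
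where $Q=\sum S(J_1)J_2$. If $x$ is a unit with counit $1$, then $J^x=\Delta(x)J(x^{-1}\ot x^{-1})$ is a {\em gauge equivalent} twist, and $\Ad x:H^J\to H^{J^x}$ is an isomorphism.

Let $(L,R)$ be a finite-dimensional triangular Hopf algebra and $\iota:L\to H$ a morphism of triangular Hopf algebras. Majid's transmutation $\underline H$ [Ma, \S\S7.4, 9.4] is the algebra $H$ with the adjoint action $\triangleright$ of $L$ and the coproduct
\begin{equation}\label{trans}
\underline\Delta(h)=\sum h_1\iota(SR_2)\ot R_1\triangleright h_2 .
\end{equation}
It is a cocommutative Hopf algebra in $\Mod(L)$. By an {\em $L$-group} we mean a cocommutative Hopf algebra $B$ in $\Mod(L)$ with a morphism $\iota:\underline L\to B$ such that $l\triangleright b=\sum\iota(l_1)b\,\iota(Sl_2)$.

\begin{Lemma}\label{majid}
Transmutation is an equivalence between triangular Hopf algebras with a morphism from $L$ and $L$-groups.
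\end{Lemma}

\begin{proof}
Let $B$ be an $L$-group. Its bosonization $B\rtimes L$ [Ma, \S9.4] is a triangular Hopf algebra with $R$-matrix $R$, in which
\begin{equation}\label{bos}
\Delta(b)=\sum b_{\underline1}R_2\ot R_1\triangleright b_{\underline2},\qquad b\in B.
\end{equation}
The map $b\ot l\mapsto b\,\iota(l)$ is a surjection of algebras $B\rtimes L\to B$. The operations (\ref{trans}) and (\ref{bos}) are mutually inverse. So for $B=\underline L$ this surjection is a Hopf map onto $L$, and its kernel is a Hopf ideal. For general $B$ the kernel is generated by the image of this Hopf ideal. Thus $B$ becomes a triangular Hopf algebra, which gives the inverse construction.
\end{proof}

Define a two-dimensional minimal triangular Hopf algebra $T$ as follows. If $p\ne2$, it is generated by a grouplike element $\epsilon$ with $\epsilon^2=1$, and $R=\frac12(1\ot1+1\ot\epsilon+\epsilon\ot1-\epsilon\ot\epsilon)$. If $p=2$, it is generated by a primitive element $d$ with $d^2=0$, and $R=1\ot1+d\ot d$. Set $\V=\Rep(T)$. This is the category of supervector spaces if $p\neq2$, and the category $\Ver_4^+$ if $p=2$ [BE, BEO].

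A $T$-group will be called a {\em formal group in $\V$}. We denote it by $\G$, its Hopf algebra by $k\G$, and the corresponding ordinary triangular Hopf algebra by $K(\G)$. Thus $K(\G)=k\G$ as algebras, and the $R$-matrix of $K(\G)$ has rank at most $2$. For $p\ne2$, $k\G$ is a cocommutative Hopf superalgebra with a grouplike element $\epsilon$ of order at most $2$ acting by parity, and $K(\G)$ is its modification in the sense of [AEG]. A {\em subgroup} is given by a Hopf subalgebra containing the image of $T$. If $|\G|=\dim k\G$ is finite, then $\G$ is a finite group scheme in $\V$, with function algebra $\cO(\G)=(k\G)^*$.

{\em From now until Section 6, $k$ is algebraically closed unless stated otherwise.}

A finite-dimensional Hopf algebra $K$ acts on $K^*$ by $(h\rightharpoonup x)(g)=x(gh)$ and $(x\leftharpoonup h)(g)=x(hg)$. For a twist $J$ of $K$, let $E_J$ be $K^*$ with the product
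$$(xy)(g)=(x\ot y)(J^{-1}\Delta(g)).$$
It is a left $K$-module algebra and a right $K^J$-module algebra. The use of $E_J$ to study twists goes back to Movshev [Mov].

\begin{Lemma}\label{galois}
A $K$-module algebra $E$ is isomorphic to some $E_J$ if and only if $\dim E=\dim K$ and $E$ has no $K$-invariant left ideals other than $0$ and $E$. In this case $E\rtimes K\to\End(E)$ is bijective, $E$ is a free $K$-module of rank $1$, and $J$ is unique up to gauge equivalence.
\end{Lemma}

\begin{proof}
By Burnside's theorem, the condition says that $E\rtimes K\to\End(E)$ is bijective, that is, $E$ is a $K^*$-Galois object [Mo, \S8.3]. Such objects are cleft [KC], and cleft objects are classified by twists up to gauge equivalence [Mo, Chapter 7].
\end{proof}

A nonzero finite-dimensional algebra in $\V$ is {\em simple} if it has no nontrivial $T$-invariant two-sided ideals.

\begin{Lemma}\label{simple}
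A simple algebra $E$ in $\V$ is isomorphic to $\End(V)$ for some $V\in\V$, or to $Q(n)=\Mat_n(k)\ot T^*$. In particular, it is defined over the prime field.
\end{Lemma}

\begin{proof}
Choose a surjection of algebras $f:E\to\Mat_n(k)$. Suppose first that $f$ is injective. Then $\epsilon$ acts by conjugation by an element with scalar square, or $d$ acts by the commutator with such an element. We can make this square equal to $1$, respectively $0$, so $E=\End(V)$.

Otherwise, consider the morphism of algebras $E\to Q(n)$ in $\V$ given by $e\mapsto(t\mapsto f(te))$. It is injective by simplicity. It maps $\ker f\ne0$ into the kernel of evaluation at $1$, which is a simple $E$-bimodule. Hence it is surjective.
\end{proof}

\section{The theorems of Deligne and Coulembier--Flake}

We use the following results.

\begin{Theorem}\label{cited}
\begin{enumerate}
\item {\rm ([De2]; [CF, Theorem B])} A finite symmetric tensor category admits a symmetric tensor functor to $\V$ if $p=0$, and to $\Ver_{p^n}$ for some $n$ if $p>0$.
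\item {\rm [BEO, Corollary 4.61]} A tensor subcategory of $\Ver_{p^n}$ is the category of vector spaces, of supervector spaces, $\Ver_{p^m}^+$ or $\Ver_{p^m}$, where $m\le n$.
\item {\rm (see [CEO, Introduction])} A symmetric tensor category whose objects have finite length has at most one symmetric tensor functor to $\V$, up to isomorphism.
\end{enumerate}
\end{Theorem}

For $p=2$, part 3 is proved in [CEO] for $\Ver_4$, which contains $\V$ as a full subcategory.

\begin{Corollary}\label{fiber}
If $L$ is a finite-dimensional triangular Hopf algebra, there is a symmetric tensor functor $\omega:\Rep(L)\to\V$, unique up to isomorphism.
\end{Corollary}

\begin{proof}
Let $p>0$. Take $\omega:\Rep(L)\to\Ver_{p^n}$, and let $\mathcal C$ be the tensor subcategory of subquotients of its values. Choose $Z$ such that all simple objects of $\mathcal C$ occur in $\omega(Z)$. Multiplication by $\omega(Z)$ in the Grothendieck ring of $\mathcal C$ is given by a strictly positive integer matrix with Perron eigenvalue $\dim Z$. Hence the Frobenius--Perron dimensions in $\mathcal C$ are rational. But $\Ver_{p^m}^+$ has an object of dimension $4\cos^2(\pi/p^m)$, which is irrational for $p^m>4$, and $\Ver_4$ has an object of dimension $\sqrt2$. The remaining subcategories lie in $\V$.
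\end{proof}

\section{Hopf algebras over algebraically closed fields}

A {\em presentation} of a triangular Hopf algebra $H$ is a twist $F$ for $H$ together with a morphism of triangular Hopf algebras $\iota:T\to H^F$. By Lemma \ref{majid}, it expresses $H$ as $K(\G)^J$ with $J=F^{-1}$.

\begin{Theorem}\label{rank2}
Every triangular Hopf algebra $H$ has a presentation which comes from a presentation of $H_{\min}$. In particular, $H$ is a twist of a Hopf algebra whose $R$-matrix has rank at most $2$. If $\dim H<\infty$, any two presentations of $H$ are related by $F'=F^x$, $\iota'=\Ad x\circ\iota$ for a unit $x\in H$.
\end{Theorem}

\begin{proof}
A presentation of $H_{\min}$ is one of $H$, so we may assume that $\dim H<\infty$. The functor $\omega$ preserves Frobenius--Perron dimensions. So, as an exact functor to vector spaces, it can be identified with the forgetful functor. Its tensor structure is then a twist $F$, and the action of $T$ is given by a morphism $\iota$. Conversely, a presentation defines a symmetric tensor functor to $\V$, and an isomorphism of two such functors is a unit $x$ as stated.
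\end{proof}

The Azumaya criterion in the next proof is due to Carnovale [C, Corollary 2.7]. See [S, G1, G2] for the case of group schemes and supergroup schemes.

\begin{Lemma}\label{minimal}
Let $\A$ be finite and let $J$ be a twist for $K=K(\A)$. Then $L=K^J$ is minimal if and only if $E_J$ is a simple algebra in $\V$.
\end{Lemma}

\begin{proof}
An algebra $E$ in $\Rep(L)$ is Azumaya if the map $\theta:E\ot E\to\End(E)$, $\theta(a\ot b)(x)=\sum a(R_2x)(R_1b)$, is bijective. Take $E=L^*$ and set $f(b)=(b\ot\mathrm{id})(R)$. The identity $\Delta^{op}(g)R=R\Delta(g)$ gives
$$\theta(a\ot b)(x)=\sum ab_2\,(x\leftharpoonup f(b_1)).$$
So $\theta$ is the composition of $a\ot b\mapsto\sum ab_2\ot b_1$, the map $\mathrm{id}\ot f$, and the map $L^*\ot L\to\End(L^*)$, $a\ot h\mapsto a(\,\cdot\leftharpoonup h)$. The first and the third are inverted by means of the antipode. Thus $L^*$ is Azumaya exactly when $f$ is bijective, that is, when $L$ is minimal.

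The symmetric tensor functor $\Rep(L)\simeq\Rep(K)\to\V$ takes $L^*$ to $E_J$. It remains to compare Azumaya and simple algebras in $\V$. An Azumaya algebra is simple, since an invariant ideal is stable under the image of $\theta$. Conversely, $\End(V)$ is Azumaya, and so is $Q(n)$ because $T$ is minimal. Now use Lemma \ref{simple}.
\end{proof}

\begin{Definition}
A pair $(\A,E)$ is {\em of central type} if $\A$ is a finite formal group in $\V$, $E$ is a simple algebra in $\V$ of dimension $|\A|$, and the action of $T$ on $E$ is extended to a $K(\A)$-module algebra structure without nontrivial invariant left ideals. A {\em triangular triple} $(\G,\A,E)$ consists of a formal group $\G$ in $\V$, a finite subgroup $\A$, and a pair $(\A,E)$ of central type.
\end{Definition}

If $T$ acts trivially on $E$, then $\A$ is an ordinary group scheme and $E=\End(V)$ for an irreducible projective representation $V$ of dimension $|\A|^{1/2}$.

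Given a triangular triple, write $E\cong E_J$ for a twist $J$ of $K(\A)$, and set $H(\G,\A,E)=K(\G)^J$. By Lemma \ref{galois}, this is well defined up to isomorphism.

\begin{Theorem}\label{triples}
Over an algebraically closed field of any characteristic, $(\G,\A,E)\mapsto H(\G,\A,E)$ is a bijection from isomorphism classes of triangular triples to isomorphism classes of triangular Hopf algebras. The dimension of $H(\G,\A,E)$ is $|\G|$, and the rank of its $R$-matrix is $|\A|$.
\end{Theorem}

\begin{proof}
By Lemma \ref{minimal}, $H(\G,\A,E)_{\min}=K(\A)^J$. Surjectivity follows from Theorem \ref{rank2} and Lemmas \ref{galois} and \ref{minimal}.

Suppose two triples give the same $H$. They define presentations $(F,\iota)$ and $(F',\iota')$ of $L=H_{\min}$, which are related by a unit $x\in L$. Then $\Ad x:H^F\to H^{F'}$ gives an isomorphism $\G\to\G'$ taking $\A$ to $\A'$. The algebra $E$ is $L^*$ with the product $(ab)(g)=(a\ot b)(\Delta_L(g)F)$, and similarly for $E'$. So $a\mapsto x\rightharpoonup a$ is an algebra isomorphism $E\to E'$ compatible with $\Ad x$.
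\end{proof}

Extending scalars and using Lemma \ref{simple}, we obtain:

\begin{Corollary}
Over any field, the rank of a triangular $R$-matrix is a square or twice a square.
\end{Corollary}

\begin{Remark}
For $p=0$, the septuple $(G,W,A,Y,B,V,u)$ of [EG1] corresponds to $\G=G\ltimes W$ and $\A=\langle A,u\rangle\ltimes Y$, with $E$ built from $V$ and the invariant nondegenerate tensor $B\in S^2Y$. For $p>2$ such a tensor need not exist, so septuples do not suffice.

Indeed, let $D_c$ be the superalgebra generated by an even $h$ and an odd $y$ with
$$hy-yh=y,\qquad h^p=h,\qquad y^{2p}=c.$$
Then $D_0$ is a Hopf superalgebra with $h,y$ primitive, and it acts on $D_1$ by supercommutators. We have $D_1\cong Q(p)$, since $h$ and $y^2$ generate $\Mat_p(k)$ and $y^p$ is an odd central involution. So $k\A=D_0\rtimes\langle\epsilon\rangle$ and $E=D_1\ot Q(1)$ form a pair of central type. Here $Y=ky$, and $h$ acts on $S^2Y$ by $2\ne0$.
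\end{Remark}

\section{The Drinfeld element and even twists}

In this section $p>0$. We prove the following two theorems.

\begin{Theorem}\label{drinfeld}
For a triangular Hopf algebra over any field of characteristic $p$, the orders of $u^2$ and $S^4$ are powers of $p$.
\end{Theorem}

These orders can exceed $1$: Skryabin [S] constructed triangular Hopf algebras whose antipode has order $2p$.

For $p>2$, call a twist of $K(\G)$ {\em even} if it commutes with $\epsilon\ot\epsilon$. Call two even twists {\em equivalent} if they are gauge equivalent by an element commuting with $\epsilon$. Even twists of $K(\G)$ correspond to twists of the Hopf superalgebra $k\G$, as in [AEG, Proposition 3.2.1].

\begin{Theorem}\label{even}
Let $k$ be algebraically closed of characteristic $p>2$.
\begin{enumerate}
\item Every triangular Hopf algebra is isomorphic to $K(\G)^J$ for an even twist $J$ of a finite subgroup of $\G$.
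\item The map $(\G,J)\mapsto K(\G)^J$ is a bijection from isomorphism classes of finite $\G$ equipped with an equivalence class of even twists to isomorphism classes of finite-dimensional triangular Hopf algebras. The element $\epsilon$ is the prime-to-$p$ part of the Drinfeld element of $K(\G)^J$.
\end{enumerate}
\end{Theorem}

We start with finite groups. The next lemma is essentially in [AEGN].

\begin{Lemma}\label{finite}
Let $J$ be a twist for the group algebra of a finite group $\Gamma$. Then $S(Q)=Q$, the algebra $E_J$ is semisimple, and the stabilizer in $\Gamma$ of each of its blocks has order prime to $p$.
\end{Lemma}

\begin{proof}
By Lemma \ref{galois}, $E_J$ has no nontrivial invariant ideals. So it is semisimple, and $\Gamma$ is transitive on its blocks. The sum of the characters of its simple modules is a nonzero invariant functional, hence a multiple of $t(x)=\sum_\gamma x(\gamma)$. Therefore $t(xy)=\sum_\gamma x(Q^{-1}\gamma)y(\gamma)$ is symmetric, which means that $S(Q)=Q$.

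Let $\Gamma_1$ be the stabilizer of a block $\End(V)$, so that $|\Gamma_1|=(\dim V)^2$. A Sylow $p$-subgroup $\Pi$ of $\Gamma_1$ acts linearly on $V$, since $H^2(\Pi,k^\times)=0$. As $\End(V)$ is a free $\Pi$-module, so is the direct summand $V$ of $\End(V)\ot V$. Hence $|\Pi|^2$ divides $|\Gamma_1|$, and $\Pi=1$.
\end{proof}

Let $\G$ be finite and $\Gamma=\G(k)$. The idempotents of $\cO(\G)$ are central and $T$-invariant. So, as for ordinary group schemes, $\G=\G^0\rtimes\Gamma$ with $\cO(\G^0)$ local, and there is a Hopf surjection $q:K(\G)\to k\Gamma$. By Lemma \ref{finite}, the Drinfeld element $u$ of any twist $K(\G)^J$ satisfies
\begin{equation}\label{qu}
q(u)=\epsilon\quad(p>2),\qquad q(u)=1\quad(p=2).
\end{equation}
Note that $\epsilon$ is central in $\Gamma$.

Assume now that $p>2$. Let $\U$ be a finite supergroup scheme, with even part $U$, and let $Y$ be the odd part of its Lie superalgebra. A central extension $\widetilde\U$ of $\U$ by $\mathbb G_m$ defines a twisted group superalgebra $D(\U)$ of dimension $|\U|$, dual to the space of functions of degree $1$ on $\widetilde\U$. It contains $Y$ and the purely even subalgebra $D(U)$. Besides the adjoint action, $\U$ has a twisted adjoint action on $D(\U)$,
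$$g*r=\tilde g\,r\,\sigma(\tilde g)^{-1},$$
where $\sigma$ is the parity automorphism. Under it $U$ acts by conjugation, and $y*r=yr+(-1)^{|r|}ry$ for $y\in Y$.

By a {\em trace} we mean a functional with $\tau(ab)=\tau(ba)$, without signs. The next lemma adapts Gorelik's description [Go] of the twisted adjoint action on an enveloping superalgebra.

\begin{Lemma}\label{ghost}
Suppose that $\U(k)$ is a $p$-group. Then the map
$$k\U\ot_{kU}D(U)\to D(\U),\qquad h\ot r\mapsto h*r,$$
is bijective. Consequently, restriction is a bijection from even traces on $D(\U)$ to traces on $D(U)$.
\end{Lemma}

\begin{proof}
Filter both sides by the number of factors from $Y$. By the PBW theorem for supergroup schemes [Mas], the $j$-th graded piece on both sides is $\Lambda^jY\ot D(U)$. For a point $a$ of $U$ we have $\tilde ay=(ay)\tilde a$. So, modulo lower terms,
$$y_1*\cdots*y_j*\tilde a=\big((1+a)y_1\big)\cdots\big((1+a)y_j\big)\,\tilde a .$$
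Thus the graded map is given by $\Lambda^j(1+a)\in\End(\Lambda^jY)\ot\cO(U)$, where $a$ is the universal point and $\cO(U)$ acts on $D(U)$ dually to multiplication. Every $k$-point of $U$ acts unipotently on $Y$, and $p\ne2$. So this element is invertible.

The even traces on $D(\U)$ are the even $*$-invariant functionals, and the traces on $D(U)$ are the $U$-invariant ones. The second statement is therefore Frobenius reciprocity.
\end{proof}

Let $(\A,E)$ be of central type and $\Gamma=\A(k)$. Let $\U\subset\A$ be a supergroup subscheme with $\U(k)$ a $p$-group; it need not contain $\epsilon$. Since $E$ is Azumaya, the elements implementing a point of $\A$ by superconjugation span an invertible supermodule (Skolem--Noether). Its parity is a homomorphism $\A\to\mathbb Z/2$, which is trivial on $\U$. So $\U$ lifts to a central extension $\widetilde\U$ inside the group of even units of $E$.

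We get a homomorphism $D(\U)\to E$, and $E^\U$ is the supercentralizer of its image. This homomorphism is injective. Indeed, by Lemma \ref{galois} the operators $x\mapsto e\,(hx)$, for $e\in E$ and $h\in k\U$, span a space of dimension $|\U|\dim E$. They are combinations of operators $x\mapsto(-1)^{|x||r|}e'xr$ with $r$ in the image of $D(\U)$, so this image has dimension at least $|\U|$.

The next result is an analogue of the fact that Sylow subgroups of a group of central type are of central type [DJ].

\begin{Proposition}\label{sylow}
Let $\Pi$ be a Sylow $p$-subgroup of $\Gamma$, let $\U=\A^0\rtimes\Pi$, and let $D=D(\U)$. Then $D$ is a simple superalgebra, and $E=D\ot E^\U$. Under the adjoint action, $D\cong(k\U)^*$ as a $k\U$-supermodule.
\end{Proposition}

\begin{proof}
Let $D^0=D(\A^0)$. Its radical $I$ is invariant under $\A^0$, which acts by inner automorphisms, and under $\Gamma$. So $EI$ is an invariant left ideal of $E$. It has a nonzero right annihilator because $I$ is nilpotent. Hence $I=0$.

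Let $e_1,\dots,e_n$ be the minimal even central idempotents of $D^0$. Since $E^\A=k$, the group $\Gamma$ permutes them transitively. Let $\tau_i$ be the sum of the characters of the one or two simple modules of the algebra $e_iD^0$. The $\tau_i$ form a basis of the even traces on $D^0$, and $\Gamma$ permutes them.

We claim that $n$ is a power of $p$. Let $A^0$ be the even part of $\A^0$. By Lemma \ref{ghost}, the restrictions of the $\tau_i$ form a basis of the traces on $D(A^0)$. They are sums of characters of simple $D(A^0)$-modules, and these characters are linearly independent. So $D(A^0)$ has exactly $n$ simple modules, and their characters form another basis permuted by $\Gamma$. The space of $\Gamma$-invariant traces is one-dimensional, so $\Gamma$ is transitive on these modules. Therefore $\dim D(A^0)$ is $n$ times the product of the dimensions of a simple module and its projective cover. Since $\dim D(A^0)=|A^0|$ is a power of $p$, the claim follows.

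Consequently $\Pi$ is transitive on the $e_i$. It also acts freely. To see this, write $E=E_J$. Then $E'=E^{\A^0}$ is the algebra attached to the twist $(q\ot q)(J)$ of $k\Gamma$, and the $e_i$ are central idempotents of $E'$. The superalgebra $e_iE'$ is the supercentralizer of the simple superalgebra $e_iD^0$ in the simple superalgebra $e_iEe_i$. So it is simple, and consists of one or two blocks of $E'$. An element of $\Pi$ fixing $e_i$ therefore fixes a block of $E'$, and is trivial by Lemma \ref{finite}.

It follows that $D=\bigoplus_{\gamma\in\Pi}D^0\tilde\gamma\cong\Mat_n(e_1D^0)$ is simple. Hence $E$ is the tensor product of $D$ and its supercentralizer $E^\U$.

By Lemma \ref{ghost}, the space of traces on $D(U)$ is now one-dimensional. So $D(U)$ has one simple module, and is a matrix algebra over a local algebra $C$. Since $C/\mathrm{Rad}(C)^2$ is commutative, each functional on it gives a trace. Hence $C=k$. An invariant left ideal of $D(U)$ is two-sided, so Lemma \ref{galois} shows that $D(U)$ is a free $kU$-module of rank $1$. By Lemma \ref{ghost}, $(D,*)$ is then free on one even generator.

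The simple superalgebra $D$ contains either an even unit $z$ implementing the parity or an odd central unit $z$. In both cases $r\mapsto rz$ transforms the action $*$ into the adjoint action. So $D$ is free on one homogeneous generator under the adjoint action as well. Thus it is isomorphic to $(k\U)^*$ or to its parity shift. The shift is excluded, because the invariant $1\in D$ is even.
\end{proof}

\begin{Corollary}\label{grouplike}
Let $p>2$, let $\G$ be finite, and let $t$ be a grouplike element of order prime to $p$ in a twist $K(\G)^J$.
\begin{enumerate}
\item If $K(\G)^J$ is minimal, then $x\leftharpoonup t=x$ for all $x$ in the subalgebra $D\subset E_J$ of Proposition \ref{sylow}.
\item If $q(t)=1$, then $t=1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) The automorphism $x\mapsto x\leftharpoonup t$ of $E_J$ commutes with the action of $\G$. So it acts on $\widetilde\U$ by $\tilde g\mapsto\chi(g)\tilde g$, where $\chi$ is a character of $\U$ of order prime to $p$. Such a character is trivial.

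(2) In the minimal case, $t$ acts trivially on $D$ by (1), and on $E_J^\U\subset(k\Gamma)^*$ by assumption. So it acts trivially on $E_J=D\ot E_J^\U$, and $t=1$.

In general, Theorem \ref{rank2} lets us assume, after a gauge transformation, that $J$ is a twist for a subgroup $\A$ with $L=K(\A)^J$ minimal. The element $t$ normalizes $L$, since $t\ot t$ commutes with $R$. So $L$ is normal in the Hopf subalgebra $H_1=\sum t^iL$, which has the form $K(\G_1)^J$. The quotient $H_1/L^+H_1$ is the group algebra of the cyclic group generated by the image of $t$. As $J$ and $\epsilon$ become trivial in it, we get a homomorphism from $\G_1$ to a constant group. It factors through $\G_1(k)\subset\Gamma$, so the image of $t$ is $1$. By the Nichols--Zoeller theorem $H_1=L$, and the minimal case applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drinfeld}]
Since $u\in H_{\min}$ and $S^4=\Ad u^2$, we may assume that $k$ is algebraically closed and $H=K(\A)^J$ with $\A$ finite. Then $u$ has finite order. If $p>2$, its prime-to-$p$ part $s$ satisfies $q(s^2)=1$ by (\ref{qu}). So $s^2=1$ by Corollary \ref{grouplike}.

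Let $p=2$. By (\ref{qu}), $u$ lies in the coideal subalgebra of $q$-coinvariants of $H$. By the Nichols--Zoeller theorem [Mo, Chapter 3], this subalgebra has dimension $|\A|/|\Gamma|=|\A^0|$ and is free over $k\langle u\rangle$. So it suffices to show that $|\A^0|$ is a power of $2$. The graded Hopf algebra associated to the powers of the maximal ideal of $\cO(\A^0)$ is generated by its primitive elements of degree one. Filter it again, giving these generators degree $0$ if they are killed by $d$, and degree $1$ otherwise. Then $d$ lowers the degree. So the new associated graded algebra is an ordinary local commutative Hopf algebra, and its dimension is a power of $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
(1) By Theorem \ref{rank2} it suffices to treat a minimal $L=K^J$, where $K=K(\A)$. Let $s$ be the prime-to-$p$ part of its Drinfeld element, so that $s^2=1$ and $q(s)=\epsilon$. We show that $s$ is conjugate to $\epsilon$ in the algebra $K$.

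Write $E=E_J=D\ot E^\U$ as in Proposition \ref{sylow}. Consider the involution $\nu(x)=\epsilon\rightharpoonup x\leftharpoonup s$ of the algebra $E$. It is the parity on $D$, by Corollary \ref{grouplike}(1). It is trivial on $E^\U\subset(k\Gamma)^*$, since $q(s)=\epsilon$ is central in $\Gamma$. For $X\in\Rep(K)$, we compute the involution $\varphi\mapsto\nu\circ\varphi\circ\epsilon$ of $\Hom_{k\U}(X,E)$ in two ways. Here homomorphisms need not preserve parity.

First, $D\cong(k\U)^*$ gives $\Hom_{k\U}(X,E)\cong X^*\ot E^\U$, and the involution becomes $\epsilon^*\ot1$.

Second, $\Hom_K(X,E)\cong X^*$ by evaluation at $1\in K$, and on this subspace the involution is $s^*$. The map
$$\Hom_K(X,E)\ot E\to\Hom_k(X,E),\qquad\varphi\ot b\mapsto\varphi(\cdot)\,b,$$
is dual to the bijection $g\ot x\mapsto J^{-1}\sum g_1x\ot g_2$. It restricts to an injection $\Hom_K(X,E)\ot E^\U\to\Hom_{k\U}(X,E)$, which is bijective by dimension. So the involution is also isomorphic to $s^*\ot1$ on $X^*\ot E^\U$.

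Hence the eigenspaces of $s$ and $\epsilon$ have the same dimensions in every $X$. Therefore the projective modules $K(1\pm s)$ and $K(1\pm\epsilon)$ are isomorphic, and $xsx^{-1}=\epsilon$ for a unit $x$, which we may take to have counit $1$. Then $\epsilon$ is grouplike in $K^{J^x}$. This says that $J^x$ is even.

(2) Surjectivity follows from (1). Let $J$ be even, and let $s$ be the prime-to-$p$ part of the Drinfeld element $u$ of $K(\G)^J$. The element $\epsilon$ is grouplike in $K(\G)^J$, so it is fixed by $S^2=\Ad u$ and commutes with $s$. Since $q(s\epsilon)=1$, Corollary \ref{grouplike}(2) gives $s=\epsilon$.

Thus two presentations of $H$ by even twists $J,J'$ have the same $\epsilon$, and the unit $x$ relating them commutes with $\epsilon$. The isomorphism $\Ad x:K(\G)\to K(\G')$ takes $J$ to $(J')^x$. This proves injectivity.
\end{proof}

\section{Hopf algebras over arbitrary fields}

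Now let $k$ be any field, with algebraic closure $\kb$. Theorem \ref{rank2} is no longer true.

\begin{Example}\label{imperfect}
Let $p=2$ and let $a\in k$ be a non-square. Let $H=k[d,d']/(d^2,d'^2)$ with $d,d'$ primitive, and let $R=(1+d\ot d)(1+a\,d'\ot d')$. Let $\mathfrak m$ be the augmentation ideal. For any twist $J$, the element $R^J-1$ lies in $\mathfrak m\ot\mathfrak m$. Its image in $(\mathfrak m/\mathfrak m^2)^{\ot2}$ has matrix $\left(\begin{smallmatrix}1&c\\c&a\end{smallmatrix}\right)$ for some $c\in k$. This matrix is invertible, so $R^J$ has rank greater than $2$.
\end{Example}

We therefore replace groups by homogeneous spaces, which need not have rational points. For each isomorphism class of simple algebras in $\V_{\kb}$, fix a representative $E$ over $k$ from the list in Lemma \ref{simple}. Let $P=\Aut(E)$, an affine group scheme in $\V$. The fundamental group $\pi$ of $\V$, whose group algebra is $T$, acts canonically on every object and hence maps to $P$. Let $\Rep(P)$ be the category of representations of $P$ in $\V$ on which $\pi$ acts canonically.

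\begin{Definition}
A {\em homogeneous space of central type} for $P$ is $X=\mathrm{Spec}\,\cO$, where $\cO$ is a commutative algebra in $\Ind\Rep(P)$ such that $\cO\ot\kb\cong\cO(P_{\kb})^\A$ for some pair $(\A,E_{\kb})$ of central type. In other words, $X_{\kb}\cong P_{\kb}/\A$. We write $\QCoh_P(X)$ for the category of $\cO$-modules in $\Ind\Rep(P)$.
\end{Definition}

For example, let $E=\Mat_n(k)$ with the trivial action of $T$. Then $X$ is a homogeneous variety of $PGL_n$ whose geometric stabilizers are irreducible subgroup schemes of order $n^2$.

\begin{Lemma}\label{generate}
Every object of $\Rep(P)$ is a subquotient of a direct sum of tensor products of $E$ and $E^*$.
\end{Lemma}

\begin{proof}
First let $k=\kb$. By [De1, Th\'eor\`eme 8.17], the subcategory of such subquotients is $\Rep(P')$, where $P'$ is the group scheme of tensor automorphisms of its forgetful functor to $\V$. The composition $P\to P'\to\Aut(E)=P$ is the identity, and the second map is a monomorphism. So $P'=P$. For general $k$, the required subquotient is defined over a finite extension, and we restrict scalars.
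\end{proof}

A minimal triangular Hopf algebra $L$ over $k$ has {\em type $E$} if $\omega(L_{\kb}^*)\cong E_{\kb}$, where $\omega$ is given by Corollary \ref{fiber}. By Lemma \ref{minimal}, each $L$ has exactly one type.

\begin{Lemma}\label{rho}
If $L$ has type $E$, there is a symmetric tensor functor $\rho:\Rep(P)\to\Rep(L)$ with an algebra isomorphism $\rho(E)\cong L^*$. This pair is unique up to a unique isomorphism.
\end{Lemma}

\begin{proof}
The symmetric category $\mathcal W=\Rep(L\ot T)$ contains $\Rep(L)$ and $\V$. Consider the functor which sends a commutative algebra $C$ in $\Ind\mathcal W$ to the set of $C$-algebra isomorphisms $C\ot E\to C\ot L^*$. It is represented by a commutative algebra $\mathcal I$, generated by the matrix entries of such an isomorphism and its inverse. The group $P$ acts on $\mathcal I$. Set
$$\rho(Y)=(\mathcal I\ot Y)^P .$$
This is a lax symmetric monoidal functor to $\Ind\mathcal W$, and the universal isomorphism gives an algebra map $L^*\to\rho(E)$.

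Extend scalars to $\kb$ and apply the symmetric tensor functor $(\omega,\mathrm{id}):\mathcal W_{\kb}\to\V_{\kb}$. Both operations are exact and faithful. They turn $\mathcal I$ into $\cO(P_{\kb})$, and hence $\rho$ into the forgetful functor. So $\rho$ is a symmetric tensor functor to $\mathcal W$, and $L^*\to\rho(E)$ is an isomorphism. By Lemma \ref{generate}, $\rho$ takes values in $\Rep(L)$.

Let $\rho'$ be another such functor. Over $\kb$, both $\omega\rho$ and $\omega\rho'$ are isomorphic to the forgetful functor, by Theorem \ref{cited}(3). Correcting by an element of $P(\kb)$, we get an isomorphism $\eta:\omega\rho\to\omega\rho'$ whose value on $E$ is the identity of $\omega(L_{\kb}^*)$. On direct sums of tensor products of $E$ and $E^*$, the map $\eta$ then comes from a uniquely determined $L$-linear map defined over $k$. Since $\omega$ and extension of scalars are exact and faithful, the same holds on their subquotients. Lemma \ref{generate} finishes the proof.
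\end{proof}

\begin{Proposition}\label{homog}
The groupoid of minimal triangular Hopf algebras $L$ of type $E$ over $k$ is equivalent to the groupoid of homogeneous spaces $X$ of central type for $P$. Under this equivalence $\Mod(L)\simeq\QCoh_P(X)$ as symmetric monoidal categories, naturally in $L$.
\end{Proposition}

\begin{proof}
Given $L$, let $I:\Mod(L)\to\Ind\Rep(P)$ be right adjoint to $\rho$, and set $\cO=I({\bf 1})$. The functor $I$ preserves direct sums, and $I(M)\ot Y\cong I(M\ot\rho(Y))$. Since $\rho(E)=L^*$ is a free $L$-module, tensoring with it splits every short exact sequence. So $I(-)\ot E$ is exact, and hence $I$ is exact. It is faithful, because $\Hom(E,I(M))=\Hom_L(L^*,M)$.

By the Barr--Beck theorem, $I$ is a symmetric monoidal equivalence from $\Mod(L)$ to the category of $\cO$-modules, and it takes $\rho(Y)$ to $\cO\ot Y$. Over $\kb$ we have $L_{\kb}=K(\A)^J$, and by uniqueness $\rho$ is the restriction along $\A\to P_{\kb}$. So $\cO\ot\kb=\cO(P_{\kb})^\A$, and $X=\mathrm{Spec}\,\cO$ is of central type.

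Conversely, given $X$, define a functor from $\QCoh_P(X)$ to vector spaces by
$$\Phi(M)=\Hom_P({\bf 1},M\ot E).$$
It is lax monoidal: insert an element of $\Phi(N)$ between the two factors of $M\ot E$ and multiply in $E$. If $X$ comes from $L$, then $\Phi(M)=\Hom_L(k,M\ot L^*)$, and evaluation at $1\in L$ identifies $\Phi$ with the forgetful tensor functor. In general, $\Phi$ commutes with extension of scalars, and $X_{\kb}$ comes from $\bar L=H(\A,\A,E_{\kb})$. Hence $\Phi$ is exact, faithful and monoidal, and it preserves direct sums.

Every object is a union of quotients of objects $\cO\ot Y$, and $\dim\Phi(\cO\ot Y)=\dim Y$. By Tannakian reconstruction, $\QCoh_P(X)$ is the category of comodules over a bialgebra $C$, and $C\ot\kb=\bar L^*$. Thus $L=C^*$, with the $R$-matrix given by the symmetry, is a minimal triangular Hopf algebra of type $E$.

We have just seen that $L\mapsto X\mapsto L$ is naturally the identity. For the other composition, multiplication in $E$ gives a map $\Phi(\cO\ot E)\to\Phi(\cO)=k$, and hence an $L$-linear map $\cO\ot E\to L^*$. Over $\kb$ it is the identity of $\bar L^*$, so it is an algebra isomorphism. By Lemma \ref{rho}, the functor $Y\mapsto\cO\ot Y$ is canonically isomorphic to $\rho$. Its right adjoint sends the unit object to $\cO$, so we recover $X$.
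\end{proof}

For $X$ of central type, let ${\bf A}_X\in\QCoh_P(X)$ be the end of the objects $M\ot M^*$ over all dualizable $M$. It is a cocommutative Hopf algebra which acts canonically on every object. In $\Mod(L)$ it is $\underline L$ [Ma, \S9.4]. Over $\kb$ it is $P_{\kb}\times^\A\kb\A$, the bundle of group algebras of the stabilizers.

A {\em triangular datum} over $k$ is a triple $(E,X,{\bf B})$, where $X$ is a homogeneous space of central type for $P=\Aut(E)$, and ${\bf B}$ is a cocommutative Hopf algebra in $\QCoh_P(X)$ containing ${\bf A}_X$, on which the canonical action of ${\bf A}_X$ is the adjoint action. An isomorphism of data with the same $E$ consists of a $P$-isomorphism of the spaces and a compatible isomorphism of the Hopf algebras which respects the inclusions of ${\bf A}_X$.

\begin{Theorem}\label{main}
For every field $k$ there is a canonical bijection between:
\begin{enumerate}
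\item isomorphism classes of triangular data $(E,X,{\bf B})$ over $k$, and
\item isomorphism classes of triangular Hopf algebras $(H,R)$ over $k$.
\end{enumerate}
The rank of $R$ is $\dim E$. The Hopf algebra $H$ is finite-dimensional if and only if ${\bf B}$ is a finitely generated $\cO$-module, and minimal if and only if ${\bf B}={\bf A}_X$.
\end{Theorem}

\begin{proof}
A triangular Hopf algebra $H$ is the same as a minimal one $L=H_{\min}$ together with an embedding $L\to H$ of triangular Hopf algebras. By Lemma \ref{majid}, the embedding amounts to an $L$-group $B$ containing $\underline L$. By (\ref{bos}), the condition $\iota(l)b=\sum(l_1\triangleright b)\iota(l_2)$ defining an $L$-group says exactly that the canonical action of $\underline L$ on $B$ is its adjoint action in $\Mod(L)$. Proposition \ref{homog} now identifies the groupoid of pairs $(L,B)$ with that of triangular data. The last statements follow from $\dim L=\dim E$ and from $B=H$ as vector spaces.
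\end{proof}

\end{document}
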